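\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Reflected BSDE with a singular coefficient and two obstacles:
optimal conditions for the smallest solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We prove that a BSDE reflected between two RCLL
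obstacles has a smallest supersolution whenever its coefficient, which may take
the value $+\infty$, is lower semicontinuous and bounded below quadratically in
$z$. No convexity, integrability, Mokobodzki condition or special solution is
needed. For coefficients depending only on $z$, both assumptions are necessary.
The constraint carried by the coefficient is imposed off the upper obstacle. We
determine exactly when it can be imposed on the obstacle too, as Peng and Xu
require, and we give counterexamples to their unconditional existence theorem
and to their decomposition of submartingales. We end with an application to game
options in an incomplete market.

\section{Introduction}

In the reflected BSDE of El Karoui, Kapoudjian, Pardoux, Peng and Quenez
\cite{EKPPQ}, an increasing process keeps the solution on one side of an
obstacle and acts only on the contact set. Cvitani\'c and Karatzas \cite{CK}
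treated two obstacles. In a market with restricted portfolios, the pair $(y,z)$
must also stay in a closed set $\Gamma_t$, and one looks for the smallest
supersolution. See \cite{CKS,KK} for convex constraints and \cite{P99} for
general ones.

Peng and Xu \cite{PX} combined the two problems. They merge a Lipschitz
coefficient $g$ and the constraint into one singular coefficient $g_\Gamma$,
equal to $g$ on $\Gamma_t$ and to $+\infty$ outside. Their main results concern
the smallest solution reflected on one obstacle, for square integrable
data.\footnote{All references to \cite{PX} are to the second arXiv version. We
make no claim about the statements in the journal version.} For a lower obstacle
they assume that some constrained supersolution exists (Theorem 4.1). For an
RCLL upper obstacle they assume that some solution exists when $\Gamma$ depends
on $y$ (Remark 4.3), and they make no such assumption when $\Gamma$ depends only
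on $z$ (Theorem 4.2).

Later work went in three directions. First, in the absence of obstacles,
smallest supersolutions were obtained for lower semicontinuous coefficients
bounded below by an affine function of $z$. Drapeau, Heyne and Kupper \cite{DHK}
assume in addition convexity in $z$ and monotonicity in $y$, while Heyne, Kupper
and Mainberger \cite{HKM} assume a normalization condition. Second, for two
obstacles and real valued continuous coefficients, Essaky, Hassani and Ouknine
\cite{EH,EHO} allow quadratic growth and no integrability, provided that a
semimartingale passes between the obstacles. Local and non-semimartingale
solutions are studied in \cite{HH,Kl,KR}. Third, other constrained reflected
equations have been solved. Constraints on jumps are treated in \cite{CCP} for a
smooth obstacle. Perninge \cite{Per} proves, for a less regular obstacle, that
the limit of the penalized equations is RCLL and solves a stopping problem.
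Dumitrescu \cite{Du} characterizes the buyer's price of an American option by a
constrained reflected BSDE. Bouhadou, Fakhouri and Ouknine \cite{BFO} treat an
optional lower obstacle, with a linear constraint and a Lipschitz coefficient
depending on $y$.

We work with two obstacles $L\le U$ and a coefficient $f$ with values in
$(-\infty,+\infty]$. Our only assumptions on $f$ are lower semicontinuity in
$(y,z)$ and a bound $f\ge-\eta_t-C_t|z|^2$, locally in $y$. The equation, and
with it the constraint, is imposed where the solution is strictly below $U$. Our
main result, Theorem \ref{main}, says that a smallest solution always exists.
Theorem \ref{sharp} says that, for $f=f(z)$, the two assumptions are also
necessary. As corollaries we remove convexity, monotonicity and normalization
from the existence theorems of \cite{DHK,HKM}, and we allow an arbitrary
optional lower obstacle.

Peng and Xu impose the constraint on the contact set $\{y=U\}$ as well. Theorem
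\ref{strong} gives a necessary and sufficient condition for this to be possible.
The condition can fail for every proper constraint $\Gamma\subset\R^d$, so
Theorem 4.2 of \cite{PX} is not correct as stated. We also characterize
$g_\Gamma$-submartingales. The decomposition stated for them in Theorems 5.2 and
5.3 of \cite{PX} fails, even for a bounded process with Lipschitz paths.

Several tools are borrowed. We use the penalization of \cite{P99,PX}, the
$\ep$-contact times of \cite{LM}, the idea of local solutions from \cite{HH},
and the exponential change of variable of \cite{Ko,EH}. Our proof that the
martingale parts converge adapts the truncation argument of Boccardo and Murat
\cite{BM}.

Section 2 contains the notation and the definition of a solution. The existence
theorem and its converse are stated and proved in Section 3. Section 4 deals
with the constraint on the contact set, Section 5 with submartingales, and
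Section 6 with game options. The known results that we use are collected in the
appendix.

\section{Reflected supersolutions of a BSDE with a singular coefficient}

Let $B$ be a $d$-dimensional Brownian motion, $(\F_t)$ its augmented filtration,
and $T>0$. Stopping times take values in $[0,T]$, ``a.e.'' refers to
$dP\times dt$, and monotonicity is meant in the wide sense. A \emph{localizing
sequence} is an increasing sequence of stopping times which a.s.\ equals $T$
from some rank on. We write
\begin{itemize}
\item $\D$ for the real adapted RCLL processes on $[0,T]$, and $\D^2$ for those
with $E[\sup_t|Y_t|^2]<\infty$;
\item $\mathbf A^2$ for the increasing processes in $\D^2$ that vanish at $0$;
\item $\mathbf L^2_\F$ for the progressive processes with
$E\int_0^T|Z_t|^2dt<\infty$.
\end{itemize}
Every semimartingale has a unique decomposition $S=S_0+\int Z^SdB+V^S$, where
$V^S\in\D$ has finite variation $|V^S|$. We call $S$ \emph{square integrable} if
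$Z^S\in\mathbf L^2_\F$ and $|V^S|_T\in L^2$.

A \emph{coefficient} is a function
$f:\Omega\times[0,T]\times\R\times\R^d\to(-\infty,+\infty]$, measurable for the
product of the progressive and Borel $\sigma$-fields. Our assumptions are the
following.
\begin{itemize}
\item[\textbf{(F1)}] $(y,z)\mapsto f(t,y,z)$ is lower semicontinuous.
\item[\textbf{(F2)}] For each $R>0$ there are $C^R\in\D$ and a progressive
$\eta^R\ge0$, with $\int_0^T\eta^R_tdt<\infty$ a.s., such that
\[
f(t,y,z)\ge-\eta^R_t-C^R_t|z|^2\qquad\text{for }|y|\le R,\ z\in\R^d .
\]
\end{itemize}
A coefficient $g$ is \emph{standard} if it is real valued, uniformly Lipschitz
in $(y,z)$, and $g(\cdot,0,0)\in\mathbf L^2_\F$. A \emph{constraint} is a family
of closed non-empty sets $\Gamma_t(\omega)\subset\R\times\R^d$ such that the
distance $d_{\Gamma_t}(y,z)$, truncated at $1$, is progressive. If $g$ is
standard, then $g$ and $g_\Gamma$ satisfy (F1) and (F2).

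\begin{definition}
Let $\sigma\le\tau$ be stopping times. An adapted RCLL process $Y$ is an
\emph{$f$-supersolution} (resp.\ \emph{$f$-subsolution}) on $[\sigma,\tau]$ if
there is a progressive $Z$ with
$\int_\sigma^\tau(|Z_s|^2+|f(s,Y_s,Z_s)|)ds<\infty$ a.s., such that
\[
Y_t+\int_\sigma^tf(s,Y_s,Z_s)ds-\int_\sigma^tZ_sdB_s
\]
is decreasing (resp.\ increasing) on $[\sigma,\tau]$.
\end{definition}

Thus a $g_\Gamma$-supersolution is a $g$-supersolution with $(Y,Z)\in\Gamma$
a.e.

Let $L\le U$ be obstacles in $\D$, and let $X$ be an $\F_T$-measurable terminal
value with $L_T\le X\le U_T$. Changing the obstacles at $T$, we always take
$L_T=U_T=X$.

\begin{definition}
Let $Y\in\D$ with $Y\le U$. An interval $[\sigma,\tau]$ is \emph{free} for $Y$
if
\[
\inf_{\sigma\le t<\tau}(U_t-Y_t)>0\quad\text{a.s. on }\{\sigma<\tau\}.
\]
We call $Y$ a \emph{reflected supersolution}, and write $Y\in\cS(f,U)$, if
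$Y_T=X$ and $Y$ is an $f$-supersolution on each of its free intervals. We set
$\cS(f,L,U)=\{Y\in\cS(f,U):Y\ge L\}$.
\end{definition}

These sets always contain $U$. The basic free intervals are
$[\sigma,\tau^\ep_\sigma]$, where
\[
\tau^\ep_\sigma=\inf\{t\ge\sigma:Y_t\ge U_t-\ep\},\qquad\ep>0 .
\]
By right continuity, $Y\ge U-\ep$ at time $\tau^\ep_\sigma$. Sets defined
through left limits are understood as subsets of $\Omega\times(0,T]$. With $q$
and $\ep$ rational, we have
\begin{equation}\label{cover}
\{Y_-<U_-\}=\bigcup_{q,\ep}\,(q,\tau^\ep_q],
\end{equation}
and this set coincides a.e.\ with $\{Y<U\}$. In particular, a reflected
supersolution has no upward jump on $\{Y_-<U_-\}$.

\begin{remark}
Assume (F2), and let $Y\le U$ be a semimartingale. By (\ref{cover}) and the
Jordan decomposition, $Y\in\cS(f,U)$ if and only if there are increasing
$A,K\in\D$ with
\begin{gather*}
Y_t=X+\int_t^Tf(s,Y_s,Z_s)1_{\{Y_s<U_s\}}ds+A_T-A_t-(K_T-K_t)-\int_t^TZ_sdB_s,\\
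\int_0^T(U_{t-}-Y_{t-})dK_t=0,
\end{gather*}
where $Z=Z^Y$. Our definition is the form of this equation that still makes
sense when no semimartingale lies between $L$ and $U$.
\end{remark}

We shall use four elementary properties.
\begin{itemize}
\item[\textbf{(P1)}] If $Y$ is a supersolution on
$[\sigma\wedge\theta_k,\tau\wedge\theta_k]$ for a localizing sequence
$(\theta_k)$, then it is one on $[\sigma,\tau]$. Indeed $Z$ is unique, so the
pieces can be pasted.
\item[\textbf{(P2)}] If $f'\le f$ and $f'$ satisfies (F2), then every
$f$-supersolution is an $f'$-supersolution.
\item[\textbf{(P3)}] For a progressive process $\Lambda$, let $f^\Lambda$ equal
$f$ for $y\ge\Lambda_t$ and $+\infty$ otherwise. It inherits (F1) and (F2) from
$f$. If $\Lambda\le U$ a.e., then (\ref{cover}) gives
\[
\cS(f^\Lambda,U)=\{Y\in\cS(f,U):Y\ge\Lambda\text{ a.e.}\}.
\]
\item[\textbf{(P4)}] For a stopping time $\theta$ and an $\F_\theta$-measurable
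$\xi$, put
\[
Y^{\theta,\xi}=Y1_{[0,\theta)}+\xi1_{[\theta,T]},\qquad
\cS^{\theta,\xi}=\cS(f,L^{\theta,\xi},U^{\theta,\xi}).
\]
For these stopped data, a free interval has $\tau\le\theta$ on
$\{\sigma<\tau\}$. Hence, if $Y\in\cS(f,L,U)$ and $\xi\le Y_{\theta-}$ on
$\{Y_{\theta-}<U_{\theta-}\}$, then $Y^{\theta,\xi}\in\cS^{\theta,\xi}$. This
applies in particular when $\xi\le Y_\theta$.
\end{itemize}

\section{The smallest reflected supersolution}

\subsection{Existence, and optimality of the assumptions}

Our main result is the following.

\begin{theorem}\label{main}
Let $f$ satisfy (F1) and (F2), and let $L\le U$ be any processes in $\D$ with
$L_T=U_T=X$. Then $\cS(f,L,U)$ has a smallest element.
\end{theorem}

By (P3), one may add a merely progressive lower obstacle, to be dominated a.e.\
as in \cite{PX}. For deterministic coefficients depending only on $z$, the
theorem cannot be improved.

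\begin{theorem}\label{sharp}
Let $f:\R^d\to(-\infty,+\infty]$ be a Borel function of $z$. Then $\cS(f,L,U)$
has a smallest element for all $L,U$ as above if and only if $f$ is lower
semicontinuous and
\begin{equation}\label{quad}
\inf_{z\in\R^d}\frac{f(z)}{1+|z|^2}>-\infty .
\end{equation}
\end{theorem}

For solutions of non-reflected BSDEs with a convex coefficient, the same
quadratic threshold was found by Delbaen, Hu and Bao \cite{DHB}.

The next two corollaries treat the case of no upper obstacle, and the case of an
irregular lower obstacle that must be dominated at all times.

\begin{corollary}\label{one}
Let $f$ satisfy (F1) and (F2), and let $L\in\D$. If there is an
$f$-supersolution $Y\ge L$ on $[0,T]$ with $Y_T=X$, then there is a smallest
one.
\end{corollary}

\begin{corollary}\label{optional}
In the setting of Theorem \ref{main}, let $\Lambda$ be an optional process with
$L\le\Lambda\le U$. Consider the optional processes $Y$ with left and right
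limits (with $Y_{T+}=Y_T$) such that
\begin{equation}\label{opt}
\Lambda\le Y\le U,\qquad Y_+\in\cS(f,U),\qquad Y_+\le Y,\qquad
Y\le Y_-\ \text{on }\{Y_-<U_-\},
\end{equation}
the inequalities holding at all times. There is a smallest such process.
\end{corollary}

\begin{remark}
In Corollary \ref{one}, take $f=(g_\Gamma)^\Lambda$ and let $L$ be the
unconstrained $g$-solution. This gives the process $y$ of
\cite[Theorem 4.1]{PX} for the obstacle $\Lambda$. Next take $f\ge0$, $X\in L^1$
and $L_t=E[X|\F_t]$. A supersolution with $Y_T=X$ then dominates $L$ if and only
if $\int ZdB$ is a supermartingale, which is the admissibility condition of
\cite{DHK,HKM}. So their existence theorems for non-negative coefficients hold
under (F1) alone.
\end{remark}

The rest of this section contains the proofs.

\subsection{A monotonic limit theorem below an obstacle}

We first reduce the problem locally to bounded obstacles and a non-negative
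coefficient.

\begin{lemma}\label{normal}
Let $f$ satisfy (F1) and (F2), and let $L\le U$ be in $\D$. There is a
localizing sequence $(\theta_k)$ with the following property. For each $k$ there
are a constant $R$ with $|L|,|U|\le R$ on $[0,\theta_k]$, an increasing change
of variable $\Phi_t$ on $[-R,R]$, and a coefficient $\tilde f\ge0$ satisfying
(F1), such that:

(i) $\Phi_t$ is bounded and bi-Lipschitz, uniformly in $(\omega,t)$; in
particular it preserves free intervals;

(ii) a process $Y$ with $|Y|\le R$ is an $f$-supersolution on
$[\sigma,\tau]\subset[0,\theta_k]$ if and only if $\Phi(Y)$ is an
$\tilde f$-supersolution there.

The same $\theta_k$ and $\Phi$ serve for all coefficients above $f$ that satisfy
(F1), and $f\mapsto\tilde f$ commutes with increasing limits.
\end{lemma}

\begin{proof}
Processes in $\D$ are locally bounded (see the appendix). Choosing first $R$ and
then $C>0$, we find a stopping time $\theta_k'$ with
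$P(\theta_k'<T)\le2^{-k}$ such that, on $[0,\theta_k']$,
\[
|L|\le R,\qquad|U|\le R,\qquad C^R\le C,\qquad\int_0^\cdot\eta^R_sds\le C .
\]
By the Borel--Cantelli lemma, $\theta_k=\inf_{j\ge k}\theta_j'$ is a localizing
sequence. Put
\[
\phi(y)=-e^{-2Cy},\qquad c=\phi'(-R),\qquad
\Phi_t(y)=\phi(y)-c\int_0^{t\wedge\theta_k}\eta^R_sds .
\]
For $t\le\theta_k$ and $|y|\le R$, define
\[
\tilde f\big(t,\Phi_t(y),\phi'(y)z\big)
=\phi'(y)\big(f(t,y,z)+C|z|^2\big)+c\,\eta^R_t,
\]
and let $\tilde f=+\infty$ elsewhere. Then $\tilde f$ is non-negative and lower
semicontinuous, and (i) and the last assertion are clear.

Let $dY=-f(t,Y,Z)dt-dA+ZdB$, with $A$ increasing. Since $\phi''=-2C\phi'$,
It\^o's formula gives
\[
d\Phi(Y)=-\tilde f\big(t,\Phi(Y),\phi'(Y)Z\big)dt-\phi'(Y)dA^c+\Delta\phi(Y)
+\phi'(Y)ZdB,
\]
and $\Delta\phi(Y)\le0$. This is one half of (ii). The same computation with
$\phi^{-1}$ gives the other.
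\end{proof}

The next result extends the monotonic limit theorem of \cite{P99}. It asks for
no bound on the reflection at $U$, and the limit need not be a semimartingale.

\begin{proposition}\label{limit}
Let $(f^n)_{n\ge0}$ be coefficients satisfying (F1) and (F2) that increase to
$f$. Let $U\in\D$ and let $\theta$ be a stopping time. Let $Y^n\le U$ be
processes in $\D$ that increase to $Y$, and suppose that $Y^n$ is an
$f^n$-supersolution on its free intervals contained in $[0,\theta]$. Then $Y$ is
RCLL on $[0,\theta]$, and it is an $f$-supersolution on its free intervals
contained in $[0,\theta]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{normal} to $f^0$, $Y^0$ and $U$. By (P1) we may replace
$\theta$ by $\theta\wedge\theta_k$, and so assume that $f^n\ge0$ and that
$|Y^n|,|U|\le M$ on $[0,\theta]$, for a constant $M$. Each $Y^n$ is then a
supermartingale on its free intervals.

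\emph{Step 1: $Y$ is RCLL.} Fix $\ep>0$. Put $\rho_0=0$ and
\[
\rho_{j+1}=\inf\{t\ge\rho_j:|U_t-U_{\rho_j}|\ge\ep\}\wedge\theta,\qquad
c_j=U_{\rho_j}-2\ep .
\]
Since $U$ is RCLL, a.s.\ $\rho_j=\theta$ for large $j$. On $[\rho_j,\rho_{j+1})$
we have $c_j+\ep<U<c_j+3\ep$.

We claim that $Y^n\wedge c_j$ is a supermartingale on $[\rho_j,\rho_{j+1}]$.
Take stopping times $\rho_j\le\alpha\le\beta\le\rho_{j+1}$, and let
$\gamma=\inf\{t\ge\alpha:Y^n_t\ge c_j\}\wedge\beta$. The interval
$[\alpha,\gamma]$ is free for $Y^n$. Either $\gamma=\beta$ or
$Y^n_\gamma\ge c_j$, so $Y^n_\gamma\ge Y^n_\beta\wedge c_j$. Hence
\[
Y^n_\alpha\ge E[Y^n_\gamma|\F_\alpha]\ge E[Y^n_\beta\wedge c_j|\F_\alpha].
\]
The right side is also at most $c_j$, which proves the claim.

By Meyer's theorem (see the appendix), $Y\wedge c_j$ is RCLL on
$[\rho_j,\rho_{j+1}]$. Moreover $0\le Y-Y\wedge c_j\le3\ep$ on
$[\rho_j,\rho_{j+1})$. So almost every path of $Y$ is a uniform limit of RCLL
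paths on $[0,\theta]$.

\emph{Step 2: the martingale parts converge.} Let
$[\sigma,\tau]\subset[0,\theta]$ be free for $Y$. It is free for each
$Y^n\le Y$. So $Y^n$ and $Y$ are bounded supermartingales on it, and
\[
dY^n=Z^ndB-dV^n,\qquad dY=ZdB-dV .
\]
Here $Z^n,Z\in\mathbf L^2_\F$, the processes $V^n,V$ are increasing, and
$E[V^n_\tau-V^n_\sigma]\le2M$. Fix $\delta>0$ and let
$\psi(x)=\delta^2e^{-x/\delta}$. On $[0,\infty)$ we have $0\le\psi\le\delta^2$
and $-\delta\le\psi'\le0$. Apply It\^o's formula to $\psi(Y-Y^n)$. The jump
corrections are non-negative by convexity, and so is the term in $dV$. Therefore
\[
\frac12E\int_\sigma^\tau e^{-(Y_t-Y^n_t)/\delta}|Z_t-Z^n_t|^2dt
\le\delta^2+2M\delta .
\]
Let $m$ be the restriction of $dP\times dt$ to $[\sigma,\tau]$. For $a>0$ we get
\[
m(|Z-Z^n|>a)\le m(Y-Y^n>\delta)+2e\,(\delta^2+2M\delta)/a^2 .
\]
Let $n\to\infty$ and then $\delta\to0$. This shows that $Z^n\to Z$ in measure.
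Passing to a subsequence, we may assume that $Z^n\to Z$ a.e.\ on
$[\sigma,\tau]$.

\emph{Step 3: passage to the limit.} For each $k$, (F1) gives
\[
\liminf_nf^n(t,Y^n_t,Z^n_t)\ge\liminf_nf^k(t,Y^n_t,Z^n_t)\ge f^k(t,Y_t,Z_t)
\quad\text{a.e.}
\]
So the left side is at least $f(t,Y_t,Z_t)$. For stopping times
$\sigma\le\alpha\le\beta\le\tau$ we have
\[
Y^n_\alpha\ge E\Big[Y^n_\beta+\int_\alpha^\beta f^n(t,Y^n_t,Z^n_t)dt\,
\Big|\,\F_\alpha\Big].
\]
By Fatou's lemma, the same inequality holds for $(Y,Z,f)$. Thus $f(\cdot,Y,Z)$
is integrable and $Y+\int_\sigma^\cdot f(t,Y,Z)dt$ is a supermartingale on
$[\sigma,\tau]$. Its martingale part is $\int ZdB$, so its finite variation part
is decreasing.
\end{proof}

\subsection{Convergence of the penalized equations}

\begin{proposition}\label{pen}
Let $(g^n)_{n\ge0}$ be standard coefficients that increase to $f$. Let $U\in\D$,
with $\sup_tU_t^-\in L^2$ and $U_T=X\in L^2$. Let $(y^n,z^n,K^n)$ solve the BSDE
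with coefficient $g^n$ reflected at the upper obstacle $U$ (Theorem
\ref{rbsde}). Then $y^n$ increases to a process $y\in\cS(f,U)$. Moreover
$y\le Y$ for every $Y\in\cS(f,U)$ with $\sup_tY_t^-\in L^2$.
\end{proposition}

\begin{proof}
The process $K^n$ is constant on the free intervals of $y^n$, so
$y^n\in\cS(g^n,U)$. Let $Y\in\cS(g^n,U)$ with $\sup_tY_t^-\in L^2$, and let
$\tau=\tau^\ep_t$ be defined from $Y$. On $[t,\tau]$, $Y$ is a
$g^n$-supersolution and $y^n$ is a $g^n$-subsolution. Also
$y^n_\tau\le U_\tau\le Y_\tau+\ep$. We apply Lemma \ref{comp} and let $\ep\to0$,
with $n$ fixed. This gives $y^n\le Y$.

By (P2), $\cS(f,U)\subset\cS(g^{n+1},U)\subset\cS(g^n,U)$. Hence
$y^n\le y^{n+1}$, and the limit $y$ has the stated minimality. Finally
$y\in\cS(f,U)$ by Proposition \ref{limit}.
\end{proof}

\subsection{Existence: Proof of Theorem \ref{main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
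Suppose first that $f\ge0$ and that $L$ and $U$ are bounded. Put
\[
g^n(t,y,z)=\inf_{y',z'}\big\{f^L(t,y',z')\wedge n+n|y-y'|+n|z-z'|\big\}.
\]
These functions are bounded and Lipschitz, and they increase to $f^L$ by (F1).
By the measurable projection theorem, they are progressive after a change on a
$dP\times dt$-null set. By (P3) and right continuity, $\cS(f^L,U)=\cS(f,L,U)$,
and the elements of this set are bounded. Proposition \ref{pen} gives a smallest
one.

In the general case, take $(\theta_k)$ from Lemma \ref{normal}, and let $\cS_k$
be the set $\cS^{\theta,\xi}$ of (P4) with $\theta=\theta_k$ and
$\xi=L_{\theta_k}$. The map $\Phi$ is an order preserving bijection from $\cS_k$
onto a set of the kind just treated. So $\cS_k$ has a smallest element
$\hat y^k$. Define $y^k=\hat y^k$ on $[0,\theta_k]$ and $y^k=L$ afterwards.

Let $Y\in\cS(f,L,U)$. By (P4), stopping $Y$ or $\hat y^{k+1}$ at $\theta_k$ with
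the value $L_{\theta_k}$ produces an element of $\cS_k$. Hence $y^k\le Y$ and
$y^k\le y^{k+1}$. The limit $y=\lim_ky^k$ thus satisfies $L\le y\le Y$ for every
$Y\in\cS(f,L,U)$.

For $k\ge j$, $y^k$ is an $f$-supersolution on its free intervals contained in
$[0,\theta_j]$. By Proposition \ref{limit}, $y$ is RCLL on $[0,\theta_j]$ and
has the same property. Since $(\theta_j)$ is localizing, (P1) gives
$y\in\cS(f,L,U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Let $Y$ be the given supersolution. Take $U=Y+1$ on $[0,T)$, and let $y$ be the
smallest element of $\cS(f,L,U)$. Then $y\le Y$. So $[0,T]$ is free for $y$, and
$y$ is a supersolution on $[0,T]$. Let $Y'\ge L$ be another supersolution with
$Y'_T=X$. The same construction with the obstacle $(Y\vee Y')+1$ gives a
supersolution $y'$ with $L\le y'\le Y\wedge Y'$. It belongs to $\cS(f,L,U)$, so
$y\le y'\le Y'$.
\end{proof}

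\begin{proof}[Proof of Corollary \ref{optional}]
For each stopping time $\theta$, let $y^\theta$ be the smallest element of
$\cS^{\theta,\Lambda_\theta}$. Let $\hat\Lambda$ be the essential supremum, for
$dP\times dt$, of the processes $y^\theta1_{[0,\theta)}+L1_{[\theta,T]}$. Let
$\hat y$ be the smallest element of $\cS(f^{\hat\Lambda},L,U)$.

Let $Y$ satisfy (\ref{opt}). By (P4), applied to $Y_+$ with
$\xi=\Lambda_\theta$, we have $Y_+\ge y^\theta$ on $[0,\theta)$. Hence
$Y_+\ge\hat\Lambda$ a.e., and $Y_+\ge\hat y$ by (P3). Therefore
$Y\ge\hat y\vee\Lambda$.

It remains to check that $\hat y\vee\Lambda$ satisfies (\ref{opt}). On
$\{\theta>0\}$, either $y^\theta_{\theta-}=U_{\theta-}$ or $y^\theta$ has no
upward jump at $\theta$. Since $\hat y\ge y^\theta$ on $[0,\theta)$, we get
$\hat y_{\theta-}\ge\Lambda_\theta\wedge U_{\theta-}$. By the section theorem,
$\hat y_-\ge\Lambda\wedge U_-$ at all times in $(0,T]$. Thus
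$\Lambda\le\hat y_-$ on $\{\hat y_-<U_-\}$. Since $\Lambda\le U$, we also get
\[
0\le\hat y\vee\Lambda-\hat y\le|\Delta\hat y|+|\Delta U|\quad\text{on }(0,T].
\]
So $\hat y\vee\Lambda$ has the same one-sided limits as $\hat y$, and
(\ref{opt}) follows.
\end{proof}

\subsection{Optimality: Proof of Theorem \ref{sharp}}

Sufficiency is Theorem \ref{main}. Suppose that one of the two conditions fails.
A lower semicontinuous $f$ is bounded below on compact sets, so we are in one of
the following cases.
\begin{itemize}
\item[(I)] There are $z_k\to\bar z$ and a real $c<f(\bar z)$ with $f(z_k)\le c$.
We put $L_t=\bar zB_t-ct$, $X=L_T$, $b_k=0$ and $v_k=z_k-\bar z$.
\item[(II)] There are $z_k$ with $|z_k|\to\infty$ and $f(z_k)\le-k|z_k|^2$. We
put $L=0$ on $[0,T)$, $X=1$, $b_k=k|z_k|^2$ and $v_k=z_k$.
\end{itemize}
In both cases let $U=L+1$ on $[0,T)$. The interval $[0,T]$ is free for $L$, but
$L$ is not a supersolution on it: in case (I) because $f(\bar z)>c$, and in case
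(II) because of its upward jump to $X$. So $L\notin\cS(f,L,U)$. For each $s<T$
and $\delta\in(0,1)$ we shall construct $Y\in\cS(f,L,U)$ with $Y_s=L_s+\delta$.
A smallest element would then equal $L$, which is impossible.

Let $Y=U$ before $s$. From time $s$ on let $Y=L+D$, where $D$ is built in
consecutive stages $j=0,1,\dots$. At the start of stage $j$, $D$ is set to
$2^{-j}\delta$. It then follows
\[
dD=b_{k_j}dt+v_{k_j}dB
\]
until it leaves $(2^{-j-1}\delta,1)$ or the time allowed runs out. In case (I)
the time runs out at $T$. In case (II) the stage may last at most
$2^{-j-1}(T-s)$. Call the stage \emph{final} if it ends with $D=1$ or at time
$T$. From the end of a final stage on, we put $Y=U$. After any other stage the
next one starts at once, and the reset of $D$ does not move it upwards.

We can choose the integer $k_j$ so that, given the past, stage $j$ is final with
probability at least $1/2$. In case (I) this holds because $v_k\to0$. In case
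(II), read in the clock $|z_k|^2t$, $D$ is a Brownian motion with drift $k$, and
the time allowed tends to infinity with $k$. So a.s.\ there are finitely many
stages. Let $\zeta$ be the end of the last one. In case (II) we have $\zeta<T$.

Thus $Y\in\D$ and $L\le Y\le U$. During stage $j$ we have $Z=z_{k_j}$, and the
drift of $Y$ is at most $-f(z_{k_j})$. All jumps of $Y$ on $(s,\zeta]$ are
downward. So $Y$ is an $f$-supersolution on $[s,\zeta]$. Every non-trivial free
interval lies in $[s,\zeta]$, and hence $Y\in\cS(f,L,U)$. \hfill$\Box$

\section{$g_\Gamma$-reflected solutions: the constraint on the upper obstacle}

From now on, $g$ is standard, $\Gamma$ is a constraint, and
$g^n=g+nd_\Gamma$. We take $U$ and $X$ as in Proposition \ref{pen}, and we write
$y=\lim y^n\in\cS(g_\Gamma,U)$ for the limit given there. Since $\Gamma$ may
depend on $y$, it can include a lower obstacle.

\begin{definition}
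A \emph{strong solution} is a quadruple
$(Y,Z,A,K)\in\D^2\times\mathbf L^2_\F\times(\mathbf A^2)^2$, with $dA$ and $dK$
mutually singular, such that
\begin{gather*}
Y_t=X+\int_t^Tg(s,Y_s,Z_s)ds+A_T-A_t-(K_T-K_t)-\int_t^TZ_sdB_s,\\
Y\le U,\qquad\int_0^T(U_{t-}-Y_{t-})dK_t=0,\qquad
(Y,Z)\in\Gamma\ \text{ a.e. on }\Omega\times[0,T].
\end{gather*}
\end{definition}

The smallest strong solution is the $g_\Gamma$-reflected solution of
\cite[Definition 4.2]{PX}.

\begin{theorem}\label{strong}
The following are equivalent.

(a) A strong solution exists.

(b) There is a square integrable semimartingale $S$ with $y\le S\le U$ and
$(S,Z^S)\in\Gamma$ a.e.\ on $\{y=U\}$.

(c) $y$ is the smallest strong solution.

\noindent If $U$ is a square integrable semimartingale, they are also equivalent
to

(d) $(U,Z^U)\in\Gamma$ a.e.\ on $\{y=U\}$.

\noindent For such a $U$, a strong solution exists for every standard $g$ if and
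only if $(U,Z^U)\in\Gamma$ a.e.\ on $\Omega\times[0,T]$.
\end{theorem}

The implication from (a) to (c) is Remark 4.3 of \cite{PX}. The next example
shows that (a) is not automatic.

\begin{example}
Let $\Gamma\ne\R^d$ be any non-empty closed subset of $\R^d$, seen as a
constraint on $z$. Take $a\notin\Gamma$, $g=0$, $U_t=aB_t$ and $X=U_T$. All the
assumptions of \cite[Theorem 4.2]{PX} hold. Here $y^0=U$, so $y=U$, while
$Z^U=a\notin\Gamma$. By (d) there is no strong solution.

The gap is in \cite[Lemma 4.2]{PX}. A special solution is built there from a
forward equation, whose terminal value is corrected by a jump of $K$ at $T$.
Nothing ensures that $Y_{T-}=U_{T-}$ when this jump occurs.
\end{example}

The proof of Theorem \ref{strong} rests on the following regularity result.

\begin{proposition}\label{semi}
Let $f$ satisfy (F1) and (F2), and let $S$ be a semimartingale. Then every
$Y\in\cS(f,S)$ is a semimartingale, $Z^Y=Z^S$ a.e.\ on $\{Y=S\}$, and
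\begin{equation}\label{drift}
dV^Y\le-f(t,Y,Z^Y)dt\ \text{ on }\{Y_-<S_-\},\qquad
dV^Y\le dV^S\ \text{ on }\{Y_-=S_-\}.
\end{equation}
\end{proposition}

\begin{proof}
The semimartingale property is local, and it is preserved by the map $\Phi$ of
Lemma \ref{normal} and by its inverse. To prove it, we may therefore work on an
interval $[0,\theta]$ where $f\ge0$ and where $Y$, $S$ and $W=|V^S|$ are
bounded. There $S-W$ is a supermartingale.

Take stopping times $\alpha\le\beta\le\theta$, and let
$\gamma=\tau^\ep_\alpha\wedge\beta$, with $\tau^\ep_\alpha$ defined from the
obstacle $S$. On $\{\gamma<\beta\}$,
\[
Y_\gamma-W_\gamma\ge S_\gamma-W_\gamma-\ep
\ge E[S_\beta-W_\beta|\F_\gamma]-\ep\ge E[Y_\beta-W_\beta|\F_\gamma]-\ep .
\]
The inequality between the outer terms is trivial on $\{\gamma=\beta\}$. Since
$[\alpha,\gamma]$ is free,
\[
Y_\alpha-W_\alpha\ge E[Y_\gamma-W_\gamma|\F_\alpha]
\ge E[Y_\beta-W_\beta|\F_\alpha]-\ep .
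\]
So $Y-W$ is a supermartingale, and $Y$ is a semimartingale.

We return to the original data. The first inequality in (\ref{drift}) follows
from (\ref{cover}). Let $D=S-Y\ge0$. The occupation times formula gives
$\int1_{\{D=0\}}|Z^S-Z^Y|^2dt=0$. The Meyer--Tanaka formula for $D^+=D$ shows
that $\int1_{\{D_-=0\}}dD$ is increasing. Its martingale part vanishes, which
gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $S$ be any square integrable semimartingale with $y\le S\le U$. We claim
that $y$ is a square integrable semimartingale, and that it is a strong solution
if and only if $(S,Z^S)\in\Gamma$ a.e.\ on $\{y=U\}$.

An interval that is free for $y$ relative to $S$ is free relative to $U$. So
$y\in\cS(g_\Gamma,S)$, and Proposition \ref{semi} applies. Put $z=Z^y$, and take
the Jordan decomposition
\[
dV^y+g(t,y,z)dt=dK-dA .
\]
We have $(y,z)=(S,Z^S)$ a.e.\ on $\{y=S\}$. So (\ref{drift}) gives
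$dK\le d|V^S|+|g(t,S,Z^S)|dt$, and $K\in\mathbf A^2$. Also $y\in\D^2$, because
$y^0\le y\le S$.

Let $\tau$ be a stopping time for which $\int_0^\tau|z|^2dt$ is bounded, and let
$I$ be the expectation of this integral. The equation gives
$E[A_\tau^2]\le c(1+I)$. It\^o's formula for $y^2$ then gives
\[
I\le E[y_\tau^2]+2E\Big[\sup_t|y_t|\Big(\int_0^\tau|g(t,y,z)|dt
+A_\tau+K_\tau\Big)\Big]\le c'(1+I)^{1/2},
\]
with $c,c'$ independent of $\tau$. Hence $z\in\mathbf L^2_\F$ and
$A\in\mathbf A^2$. By (\ref{cover}), $dK=0$ on $\{y_-<U_-\}$ and
$(y,z)\in\Gamma$ a.e.\ on $\{y<U\}$. Since $\{y=U\}\subset\{y=S\}$, the claim
follows.

A strong solution $Y$ is a square integrable semimartingale in
$\cS(g_\Gamma,U)$, so $y\le Y$ by Proposition \ref{pen}. Thus (a) implies (b),
with $S=Y$. By the claim, (b) implies (c), and (c) trivially implies (a). Taking
$S=U$ in the claim gives the equivalence with (d).

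In the last assertion, the ``if'' part follows from (d). For the converse, let
$g$ be a constant $N>0$. Taking expectations in (\ref{drift}) with $S=U$, we get
\[
N\,E\int_0^T1_{\{y_t<U_t\}}dt\le y_0-E[X]+E|V^U|_T\le U_0-E[X]+E|V^U|_T .
\]
By (d), the set $\{(U,Z^U)\notin\Gamma\}$ is a.e.\ contained in $\{y<U\}$.
Letting $N\to\infty$ shows that it is a null set.
\end{proof}

\section{$g_\Gamma$-submartingales and the Doob--Meyer decomposition}

For $\xi\in L^2(\F_\tau)$, let $\cE^n_{\sigma,\tau}[\xi]$ be the value at
$\sigma$ of the solution of the BSDE with coefficient $g^n$ and terminal value
$\xi$ at $\tau$. Put
\[
\cE_{\sigma,\tau}[\xi]=\sup_n\cE^n_{\sigma,\tau}[\xi]\in(-\infty,+\infty].
\]
By Theorem \ref{peng}, this is the $g_\Gamma$-expectation of \cite{PX} whenever
the latter is defined. A process $U\in\D^2$ is a \emph{$g_\Gamma$-submartingale}
if $U_\sigma\le\cE_{\sigma,\tau}[U_\tau]$ for all stopping times
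$\sigma\le\tau$.

\subsection{Characterization of $g_\Gamma$-submartingales}

We use the following condition.
\begin{itemize}
\item[\textbf{(C)}] Either $\Gamma$ does not depend on $y$, or $U$ has no upward
jump on $(0,T]$.
\end{itemize}

\begin{lemma}\label{stop}
Let $U\in\D^2$ and $Y\in\cS(g_\Gamma,U)\cap\D^2$, and assume (C). For each
stopping time $\sigma$ and each $\delta>0$, there is a stopping time
$\tau\ge\sigma$ such that, for all stopping times $\rho\ge\sigma$,
\[
\cE_{\sigma,\rho\wedge\tau}\big[Y_\rho1_{\{\rho<\tau\}}
+U_\tau1_{\{\tau\le\rho\}}\big]\le Y_\sigma+\delta .
\]
If $U$ has no upward jump, this holds with $\delta=0$.
\end{lemma}

\begin{proof}
Write $\rho^\ep=\rho\wedge\tau^\ep_\sigma$. For every $n$, $Y$ is a
$g^n$-supersolution on $[\sigma,\rho^\ep]$.

If $\Gamma$ does not depend on $y$, all the $g^n$ have the same Lipschitz
constant $\mu$ in $y$. Take $\tau=\tau^\ep_\sigma$. The payoff is at most
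$Y_{\rho^\ep}+\ep$, so Lemma \ref{comp} gives the bound $Y_\sigma+\ep e^{\mu T}$
for every $n$.

If $U$ has no upward jump, take $\tau=\lim_{\ep\downarrow0}\tau^\ep_\sigma$.
Then $Y_{\rho^\ep}$ converges a.s.\ and in $L^2$ to some $\xi$. On
$\{\rho<\tau\}$ we have $\xi=Y_\rho$. On $\{\tau\le\rho\}$ we have
$\xi=\lim U_{\tau^\ep_\sigma}\ge U_\tau$. The process
$M=\cE^n_{\cdot,\rho\wedge\tau}[\xi]$ is continuous, so
$M_{\rho^\ep}-Y_{\rho^\ep}\to0$ in $L^2$. By the $L^2$ stability of BSDEs and
Lemma \ref{comp},
\[
M_\sigma=\lim_{\ep\to0}\cE^n_{\sigma,\rho^\ep}[Y_{\rho^\ep}]\le Y_\sigma .
\]
The payoff is at most $\xi$ and $n$ is arbitrary, so the result follows.
\end{proof}

\begin{theorem}\label{sub}
Let $U\in\D^2$ and assume (C). The following are equivalent.

(a) $U$ is a $g_\Gamma$-submartingale.

(b) $U$ is the only element of $\cS(g_\Gamma,U)\cap\D^2$, that is, $y=U$.

(c) $U$ is the increasing limit of processes $u^n\in\D^2$, where $u^n$ is a
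$g^n$-subsolution on $[0,T]$.
\end{theorem}

\begin{proof}
Assume (a). Lemma \ref{stop}, with $Y=y$ and $\rho=T$, gives
$U_\sigma\le\cE_{\sigma,\tau}[U_\tau]\le y_\sigma+\delta$ for every $\delta>0$.
This is (b). Under (b), take $u^n=y^n$ to get (c). Under (c), Lemma \ref{comp}
gives $u^n_\sigma\le\cE^n_{\sigma,\tau}[U_\tau]$, and (a) follows.
\end{proof}

\subsection{Failure of the decomposition}

In (c), each $u^n$ is a $g^n$-solution corrected by an increasing process.
Theorems 5.2 and 5.3 of \cite{PX} state the corresponding decomposition for the
limit. It already fails under the no-short-selling constraint, for a process
whose martingale part is zero and therefore satisfies the constraint.

\begin{theorem}
Let $d=1$, $T=4$, $g=0$ and $\Gamma=\{z\ge0\}$. There is a bounded
$g_\Gamma$-submartingale $U$ with Lipschitz paths such that, for every
$K\in\mathbf A^2$, the process $U-K$ is not the smallest
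$g_\Gamma$-supersolution in $\D^2$ with terminal value $U_T-K_T$.
\end{theorem}

\begin{proof}
Put $\theta_k=\inf\{t:B_t=-k\}\wedge T$ and
\[
N_t=\big\lfloor\max_{s\le t}(-B_s)\big\rfloor,\qquad
h_t=(-1)^{\lfloor2^{N_t}t\rfloor},\qquad U_t=\int_0^th_sds .
\]
On $[\theta_k,\theta_{k+1})$, $h$ alternates between $1$ and $-1$ on intervals
of length $2^{-k}$. So the oscillation of $U$ there is at most $2^{-k}$, and its
oscillation on $[\theta_k,T]$ is at most $2^{1-k}$. In particular $|U|\le2$.

Let $\sigma\le\tau$. By Theorem \ref{peng}, $Y=\cE_{\cdot,\tau}[U_\tau]$ is a
supersolution with $|Y|\le2$ and $Z\ge0$. For $m>0$, let $E^m$ be the
expectation under the equivalent probability for which $B_t+mt$ is a Brownian
motion. Since $Z\ge0$, $Y$ is a supermartingale under this probability. Hence
\[
Y_\sigma\ge E^m[U_\tau|\F_\sigma]
\ge U_\sigma-2^{1-k}-E^m[(\theta_k-\sigma)^+|\F_\sigma].
\]
By optional stopping, the last conditional expectation is at most
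$(B_\sigma+k)^+/m$. Let $m\to\infty$ and then $k\to\infty$. We get
$Y_\sigma\ge U_\sigma$, so $U$ is a $g_\Gamma$-submartingale.

Now suppose that $U-K$ is a supersolution. It has finite variation and $g=0$, so
it is decreasing. On $\{h=-1\}$ we also have $d(U-K)\le-dt$. Therefore
\[
U_T-K_T\le-\int_0^T1_{\{h_t=-1\}}dt=-\frac{T-U_T}{2}\le-1 .
\]
The process equal to $-1$ on $[0,T)$ and to $U_T-K_T$ at $T$ is then a
$g_\Gamma$-supersolution. It starts below $U_0-K_0=0$, so $U-K$ is not the
smallest one.
\end{proof}

\section{Application: game options in an incomplete market}

Let the wealth of a portfolio follow the BSDE with coefficient $g$, and let
$\Gamma$ describe the admissible positions. Neither is assumed convex. In a game
option, the buyer chooses an exercise time $\rho$ and the seller a cancellation
time $\tau$. At time $\rho\wedge\tau$ the seller pays
\[
J(\rho,\tau)=L_\rho1_{\{\rho<\tau\}}+U_\tau1_{\{\tau\le\rho\}} .
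\]
A seller whose wealth has reached $U$ can cancel and needs no further portfolio.
This is the financial reason for imposing the constraint only below $U$.

\begin{theorem}\label{game}
Let $L\le U$ be in $\D^2$ with $L_T=U_T=X$, and assume (C). Let $Y$ be the
smallest element of $\cS(g_\Gamma,L,U)$. Then, for every stopping time $\sigma$,
\[
Y_\sigma
=\essinf_{\tau\ge\sigma}\,\esssup_{\rho\ge\sigma}\,
\cE_{\sigma,\rho\wedge\tau}[J(\rho,\tau)]
=\esssup_{\rho\ge\sigma}\,\essinf_{\tau\ge\sigma}\,
\cE_{\sigma,\rho\wedge\tau}[J(\rho,\tau)] .
\]
If $U$ has no upward jump, the seller has an optimal cancellation time.
\end{theorem}

\begin{proof}
Since $L\le Y$, Lemma \ref{stop} shows that the upper value is at most
$Y_\sigma$. If $U$ has no upward jump, a single $\tau$ achieves this bound. It
remains to show that the lower value is at least $Y_\sigma$.

Apply Proposition \ref{pen} to the coefficients $g^n+n(L_t-y)^+$, which increase
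to $(g_\Gamma)^L$. By (P3), the corresponding solutions $Y^n$ increase to $Y$.
Let $\rho_n=\inf\{t\ge\sigma:Y^n_t\le L_t\}$. On $[\sigma,\rho_n]$, $Y^n$ is a
$g^n$-subsolution. For every $\tau\ge\sigma$ we have
$Y^n_{\rho_n\wedge\tau}\le J(\rho_n,\tau)$, so Lemma \ref{comp} gives
\[
Y^n_\sigma\le\cE^n_{\sigma,\rho_n\wedge\tau}[J(\rho_n,\tau)]
\le\cE_{\sigma,\rho_n\wedge\tau}[J(\rho_n,\tau)] .
\]
Thus the lower value is at least $Y^n_\sigma$ for every $n$.
\end{proof}

For related formulas with one obstacle, see \cite{KK} for convex constraints and
\cite{Per} for constraints on jumps.

\begin{example}
Condition (C) cannot be dropped. Let $T=1$, $g=0$,
$\Gamma=\{(y,z):y\notin(0,1)\}$ and $X=1$, with $L_t=0$ and $U_t=1-t$ for $t<1$.
The non-trivial free intervals of $L$ end before time $1$, so $Y=L$ and $Y_0=0$.
On the other hand, $U_\tau>0$ for every $\tau$. A constrained supersolution in
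$\D^2$ with terminal value $U_\tau$ is therefore positive, and hence at least
$1$ before $\tau$. Taking $\rho=T$, we see that the game has value $1$.
\end{example}

\section{Appendix}

We use the following facts from the general theory of processes; see
\cite{DM,Pr}. In the Brownian filtration every optional process is predictable.
So every process in $\D$ is bounded on each $[0,\theta_k]$, for some localizing
sequence $(\theta_k)$. A bounded supermartingale has a square integrable
martingale part. By Meyer's theorem, a bounded increasing limit of right
continuous supermartingales has a.s.\ RCLL paths. For the Meyer--Tanaka and
occupation times formulas, see \cite[Chapter IV]{Pr}.

\begin{theorem}[\cite{H,LX}]\label{rbsde}
Let $g$ be standard, and let $U\in\D$ with $\sup_tU_t^-\in L^2$ and
$U_T=X\in L^2$. There is a unique
$(y,z,K)\in\D^2\times\mathbf L^2_\F\times\mathbf A^2$ such that $y\le U$,
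$\int_0^T(U_{t-}-y_{t-})dK_t=0$, and
\[
y_t=X+\int_t^Tg(s,y_s,z_s)ds-(K_T-K_t)-\int_t^Tz_sdB_s .
\]
\end{theorem}

\begin{theorem}[\cite{P99}]\label{peng}
Let $g$ be standard, $\Gamma$ a constraint, and $\xi\in L^2(\F_\tau)$. If there
is a $g_\Gamma$-supersolution in $\D^2$ on $[0,\tau]$ with terminal value $\xi$,
then $\sup_n\cE^n_{\cdot,\tau}[\xi]$ is the smallest one.
\end{theorem}

Finally, we need the classical comparison theorem in the following form.

\begin{lemma}\label{comp}
Let $g$ be standard, with Lipschitz constant $\mu$ in $y$. Let $Y$ be a
$g$-supersolution and $Y'$ a $g$-subsolution on $[\sigma,\tau]$, with
$\sup_{[\sigma,\tau]}(Y'-Y)^+\in L^2$. If $Y'_\tau\le Y_\tau+\ep$ for some
constant $\ep\ge0$, then $Y'_\sigma\le Y_\sigma+\ep e^{\mu T}$.
\end{lemma}

\begin{proof}
Write $g(t,Y',Z')-g(t,Y,Z)=a(Y'-Y)+b(Z'-Z)$, where $|a|\le\mu$, $b$ is bounded,
and both vanish outside $[\sigma,\tau]$. Let $Q$ be the equivalent probability
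under which $B-\int b\,dt$ is a Brownian motion. Under $Q$, the process
$e^{\int_\sigma^\cdot a\,dt}(Y'-Y)$ is a local submartingale on $[\sigma,\tau]$,
and so is its positive part. The density of $Q$ is in $L^2$, so this positive
part is dominated by a $Q$-integrable variable. It is therefore a submartingale,
and its terminal value is at most $\ep e^{\mu T}$.
\end{proof}

\end{document}
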